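\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Prescribed Ricci curvature]{Prescribed Ricci curvature near Poincar\'e--Einstein and symmetric metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g_0)$ be any Poincar\'e--Einstein manifold of dimension $n\ge3$. We prove that every symmetric tensor uniformly $C^{2,\alpha}$-close to $\Ric(g_0)$ is the Ricci tensor of a Riemannian metric. For decaying perturbations we obtain an infinite dimensional family of complete solutions. This settles the local prescribed Ricci curvature problem at the hyperbolic metric in the dimensions $3\le n\le9$, where the Lichnerowicz Laplacian has zero in its essential spectrum. We also prove that the equation is locally solvable, with a linear $L^p$--$L^q$ estimate, on every symmetric space of noncompact type of dimension at least three, with exactly six exceptions.
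\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the prescribed Ricci curvature equation
\begin{equation}\label{PR}
\Ric(g)=T
\end{equation}
near a complete Einstein metric $g_0$ with $\Ric(g_0)=-\lambda g_0$, $\lambda>0$. We write $T_0=\Ric(g_0)$ and $T=T_0+\tau$, and ask whether \eqref{PR} has a solution for every small $\tau$. We answer this question for all Poincar\'e--Einstein metrics, and we treat the symmetric spaces of noncompact type of every rank. Throughout, the dimension is $n\ge3$, and $\alpha\in(0,1)$ is fixed.

DeTurck \cite{DT} solved \eqref{PR} near a point where $T$ is nondegenerate. Hamilton \cite{Ham} solved it on the sphere, up to a constant factor, for $T$ near the round metric. For other closed manifolds see \cite{Dl}, and for uniqueness see \cite{DKo}. In the noncompact case, Delay studied the problem near the hyperbolic metric \cite{De1} and near asymptotically hyperbolic Einstein metrics \cite{De2}. Delay and Herzlich \cite{DH} studied it near rank one symmetric spaces, for $\tau$ with decay rate in a certain interval. Later results for operators such as $\Ric(g)+\Lambda g$ can be found in \cite{De4,De5}.

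These inversion theorems for noncompact manifolds require the Lichnerowicz Laplacian $\Delta_L$, or its shift by $2\Lambda$, to be invertible. On real hyperbolic space the spectrum of $\Delta_L$ on trace-free tensors is
\[
\Big[\tfrac{(n-1)(n-9)}4,\infty\Big),
\]
see \cite{De3}. So for \eqref{PR} the method needs $n\ge10$. As far as we know, the problem has remained open for $3\le n\le 9$, even at the hyperbolic metric itself. We start with some definitions.

\begin{defn}
Let $M$ be the interior of a compact connected manifold $\overline M$ with nonempty boundary, and let $0<x\le1$ be a boundary defining function. A smooth metric $g_0$ on $M$ is Poincar\'e--Einstein if $\Ric(g_0)=-(n-1)g_0$ and $x^2g_0$ extends to a $C^2$ metric on $\overline M$ which induces a smooth metric $\gamma_0$ on $\partial M$.
\end{defn}

By the boundary regularity theorem of \cite{CDLS}, we may choose the compactification and $x$ so that $x^2g_0\in C^{3,\beta}(\overline M)$ for all $\beta<1$ and, in a collar with boundary coordinates $y$,
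\begin{equation}\label{collar}
g_0=x^{-2}(dx^2+\gamma_x),\qquad (x\partial_x)^a\partial_y^{I}(\gamma_x-\gamma_0)=O(x)\quad\text{for all }a,I.
\end{equation}
Let $C^{k,\alpha}$ be the uniform H\"older space of tensors defined by $g_0$, and put $C^{k,\alpha}_\nu=x^\nu C^{k,\alpha}$. Set
\[
s_\pm=\frac{n-1\pm\sqrt{(n-1)(n-9)}}2,\qquad \sigma=\operatorname{Re}s_- .
\]
Thus $\sigma=\frac{n-1}2$ for $n\le9$, and $2<\sigma\le3$ for $n\ge10$. We denote by $\Ric'$ the linearization of $\Ric$ at $g_0$. Our first result is the following.

\begin{thm}\label{thmA}
Let $(M,g_0)$ be Poincar\'e--Einstein, and let $0<\nu<\sigma$.
\begin{enumerate}[label=\roman*)]
\item The kernel $\mathcal N_\nu$ of $\Ric'$ in $C^{2,\alpha}_\nu$ is infinite dimensional, and there is a bounded projection $P:C^{2,\alpha}_\nu\to\mathcal N_\nu$.
\item For all sufficiently small $\tau\in C^{2,\alpha}_\nu$ and $v\in\mathcal N_\nu$, there is a unique $h$ in a fixed small neighborhood of $0$ in $C^{2,\alpha}_\nu$ such that
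\[
\Ric(g_0+h)=T_0+\tau,\qquad Ph=v .
\]
It satisfies $\|h-v\|\le C(\|\tau\|+\|v\|^2)$.
\end{enumerate}
\end{thm}

\begin{Remark}
The metrics $g_0+h$ are complete and have the conformal infinity of $g_0$. They are smooth if $\tau$ is smooth, by \cite[Theorem 4.5]{DKa}. An isometry between two solutions preserves the metric $-T$, whose isometry group is finite dimensional. So the family is infinite dimensional even modulo isometry. In particular, infinitely many non-isometric complete metrics near $g_0$ have the same Ricci tensor as $g_0$.
\end{Remark}

No nondegeneracy of $g_0$ is assumed. One can also drop the decay of $\tau$ altogether, at the price of a conformal factor with small gradient. Remark \ref{necessary} shows that this factor is needed.

\begin{thm}\label{thmB}
Let $(M,g_0)$ be Poincar\'e--Einstein. There are $\epsilon,C>0$ such that the following holds whenever $\|\tau\|_{C^{2,\alpha}}<\epsilon$.
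\begin{enumerate}[label=\roman*)]
\item There is a metric $g=e^{2u}(g_0+h)$ with $\Ric(g)=T_0+\tau$ and
\[
\|h\|_{C^{2,\alpha}}+\|du\|_{C^{1,\alpha}}\le C\|\tau\|_{C^{2,\alpha}} .
\]
\item There are a constant $c$ with $|c-1|\le C\|\tau\|_{C^{2,\alpha}}$ and a complete metric $g$, of the same form and with the same estimate, such that $\Ric(g)=c\,(T_0+\tau)$.
\end{enumerate}
\end{thm}

Next let $X$ be a symmetric space of noncompact type, possibly reducible, and let $g_0$ be the metric given by the Killing form, so that $\lambda=\frac12$. Let $W^{k,\alpha}_p$ be the space of tensors with finite norm
\[
\|f\|_{k,\alpha;p}=\Big(\int_X\|f\|^p_{C^{k,\alpha}(U_z)}\,dz\Big)^{1/p},
\]
where $U_z$ is the unit ball about $z$. We call $X$ \emph{exceptional} if it is one of
\begin{equation}\label{six}
\begin{gathered}
\R H^2\times\R H^2,\qquad \C H^2,\qquad \mathrm{Sp}(4,\R)/\mathrm U(2),\\
\mathbb HH^2,\qquad \mathrm{SU}(2,2)/\mathrm S(\mathrm U(2)\times \mathrm U(2)),\qquad \mathrm G_{2(2)}/\mathrm{SO}(4).
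\end{gathered}
\end{equation}
Their dimensions are $4,4,6,8,8,8$.

\begin{thm}\label{thmC}
Let $X$ be a symmetric space of noncompact type with $\dim X\ge3$.
\begin{enumerate}[label=\roman*)]
\item Suppose that $X$ is not exceptional, and let $1<p<2<q<\infty$. For every sufficiently small $\tau\in W^{2,\alpha}_p$ there is a complete metric $g_0+h$ with
\[
\Ric(g_0+h)=T_0+\tau,\qquad \|h\|_{2,\alpha;q}\le C\|\tau\|_{2,\alpha;p}.
\]
\item If $X$ is exceptional, the conclusion of i) is false. There are $q>2$, $c>0$ and $f\in C_c^\infty$ such that every solution of $\Ric(g_0+h)=T_0+tf$ with $|t|\le1$ satisfies $\|h\|_{2,\alpha;q}\ge c|t|^{1/2}$.
\end{enumerate}
\end{thm}

Part ii) rules out the linear estimate. It does not assert that solutions fail to exist.

We now describe the linear problem. Let $\Delta=\nabla^*\nabla$ on functions, let $\delta$ be the negative of the divergence, let $\delta^*$ be the symmetrized covariant derivative, and let $B_g=\delta_g+\frac12d\tr_g$. Operators without a subscript refer to $g_0$. Following DeTurck \cite{DT}, we adjoin to \eqref{PR} its consequence $B_gT=0$. We also add an auxiliary one-form $\xi$ as an unknown. The linearization of the resulting system is
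\begin{equation}\label{L}
L(h,\xi)=\big(\Ric'h+\delta^*\xi,\ \lambda Bh\big).
\end{equation}
For $\nu\ge0$ let $\cY_\nu=C^{0,\alpha}_\nu\times C^{1,\alpha}_\nu$, and for $\nu>0$ let $\cX_\nu=C^{2,\alpha}_\nu\times C^{1,\alpha}_\nu$. Fix $o\in M$, and let $\cB$ be the space of functions with finite norm $|u(o)|+\|du\|_{C^{1,\alpha}}$. We put
\[
\cX_0=C^{2,\alpha}\times\cB\times C^{1,\alpha},\qquad L(h,u,\xi)=L(h+2ug_0,\xi).
\]
The last expression involves $u$ only through $du$.

\begin{thm}\label{thmL}
On a Poincar\'e--Einstein manifold, $L:\cX_\nu\to\cY_\nu$ has a bounded right inverse for every $0\le\nu<\sigma$.
\end{thm}

Essential surjectivity at low weights, with infinite dimensional kernel, is a basic feature of Mazzeo's theory of edge operators \cite{Ma1}; see \cite{MS} for an early nonlinear application. For the constant $Q$-curvature equation, Li \cite{Li} removed the cokernel by unique continuation at infinity \cite{Ma2} and parametrized the solutions by the kernel with a contraction argument. We use the same scheme for Theorem \ref{thmA}. In our problem $\Delta_L$ has the further indicial roots $0$ and $1$, and the weight $0$ is itself indicial. We use the unknown $\xi$ to move these roots on trace-free tensors, much as in constraint damping for the Einstein equations (see \cite{HV}). The parametrix is then built directly, by solving ordinary differential equations for data with bounded tangential frequency.

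Section 2 contains the proof of Theorem \ref{thmL}. In Section 3 we solve the nonlinear equation and prove Theorems \ref{thmA} and \ref{thmB}. In Section 4 we solve \eqref{PR} on symmetric spaces where $\Delta_L$ has no $L^2$ kernel. In Section 5 we determine when this kernel is nonzero and finish the proof of Theorem \ref{thmC}.

\section{Surjectivity of the linearized operator}

We recall the following identities at an Einstein metric \cite{Be}:
\begin{equation}\label{ids}
\begin{gathered}
\Ric'h=\tfrac12\Delta_Lh-\delta^*Bh,\qquad \Ric'(\delta^*\zeta)=-\lambda\delta^*\zeta,\\
2B\delta^*=\nabla^*\nabla+\lambda,\qquad \tfrac{d}{dt}\big|_{t=0}B_{g_0+th}T_0=\lambda Bh .
\end{gathered}
\end{equation}
Moreover $\Delta_L(ug_0)=(\Delta u)g_0$, $\tr\Delta_L=\Delta\tr$ and $\delta\Delta_L=\Delta_H\delta$, where $\Delta_H$ is the Hodge Laplacian. Substitution in \eqref{L} gives the next lemma.

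\begin{lem}\label{gauge}
If $\frac12\Delta_Lk+\delta^*\xi_1=f$ and $B\delta^*\zeta=\lambda^{-1}\omega-Bk$, then
\[
L(k+\delta^*\zeta,\ \xi_1+Bk+\lambda\zeta)=(f,\omega).
\]
\end{lem}

For the rest of this section $g_0$ is Poincar\'e--Einstein. We use three standard isomorphisms, all of which are cases of \cite[Theorem C]{Lee}:
\begin{enumerate}[label=(I\arabic*)]
\item $\nabla^*\nabla+n-1:C^{k+2,\alpha}_\mu\to C^{k,\alpha}_\mu$ on one-forms, for $k=0,1$ and $0\le\mu\le n-1$;
\item $\Delta:C^{2,\alpha}_\mu\to C^{0,\alpha}_\mu$ on functions, for $0<\mu<n-1$;
\item $\Delta_L+A:C^{2,\alpha}_\mu\to C^{0,\alpha}_\mu$, and likewise $\Delta+A$, for all $\mu$ in a given bounded interval, once the constant $A$ is large enough.
\end{enumerate}
Let $\delta_0^*$ be the trace-free part of $\delta^*$. Our main task is to show that the underdetermined operator
\[
\cA(h,\xi)=\Delta_Lh+\delta_0^*\xi,\qquad \tr h=0,
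\]
maps onto the trace-free tensors.

\subsection{The model operator}
On the half-space $\{x>0\}$ with the metric $x^{-2}(dx^2+dy^2)$, we regard tensors as vector valued functions by means of the frame $e_0=D=x\partial_x$, $e_i=x\partial_{y^i}$. We write $\cA^{\rm hyp}$ and $\Delta^{\rm hyp}$ for the operators of this metric, and put
\[
|f|_{k;\mu}=\max_{a+|I|\le k}\ \sup\ x^{-\mu}\big|x^{|I|}\partial_y^ID^af\big| .
\]

\begin{lem}\label{model}
For each $\Lambda\ge1$ there are linear operators $S_\Lambda$ and $E_\Lambda$ with $\cA^{\rm hyp}E_\Lambda=S_\Lambda$ on trace-free tensors, such that for every $\mu<\sigma$, writing $E_\Lambda f=(h,\xi)$,
\begin{equation}\label{modelest}
|f-S_\Lambda f|_{1;\mu}\le C_\mu\Lambda^{-1}|f|_{2;\mu},\qquad |h|_{3;\mu}+|\xi|_{2;\mu}\le C_{\mu,\Lambda}|f|_{2;\mu}.
\end{equation}
If $f$ vanishes for $x\ge b$, so does $E_\Lambda f$.

The operator $S_\Lambda$ also acts on functions, with the same estimate. If a function $f$ with $|f|_{2;0}<\infty$ vanishes for $x\ge b$, there is a solution of $\Delta^{\rm hyp}u=S_\Lambda f$, linear in $f$ and vanishing for $x\ge b$, such that
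\begin{equation}\label{modelscalar}
|du|_{2;0}\le C_\Lambda|f|_{2;0},\qquad |u|\le C_\Lambda\big(1+\log(b/x)\big)|f|_{2;0}\quad(x\le b).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: moving the indicial roots.}
The trace-free symmetric tensors split as $V_0\oplus V_1\oplus V_2$. Here $V_0$ is spanned by the trace-free part of $e^0e^0$, the space $V_1$ is spanned by the symmetric products $e^0e^i$, and $V_2$ consists of the tangential trace-free tensors. We have
\[
\nabla_{e_0}e_a=0,\qquad \nabla_{e_i}e_0=-e_i,\qquad \nabla_{e_i}e_j=\delta_{ij}e_0 .
\]
It follows that, on $y$-independent sections, $\nabla^*\nabla$ acts on $V_0,V_1,V_2$ as $D(n-1-D)$ plus $2n$, $n+2$, $2$, respectively. Since $\Delta_L=\nabla^*\nabla-2n$ on trace-free tensors, it acts on $V_j$ as $p_j(D)$, where
\[
p_j(s)=s(n-1-s)-c_j,\qquad (c_0,c_1,c_2)=(0,\ n-2,\ 2n-2).
\]
The roots of $p_2$ are $s_\pm$. On $y$-independent one-forms the same formulas give $\delta_0^*=(D+1)J$, where $J\xi$ is the trace-free part of the symmetric product $e^0\xi$. The map $J$ is an isomorphism onto $V_0\oplus V_1$.

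For $j=0,1$ we have $p_j(-1)\ne0$. Put $a_j=p_j(-1)/(n+1)^2$. Then there is a polynomial $q_j$ of degree at most one with
\[
p_j(s)+(s+1)q_j(s)=a_j(s-n)^2 .
\]
For a trace-free tensor $h$ with components $h^{(j)}\in V_j$, define
\[
Qh=J^{-1}\big(q_0(D)h^{(0)}+q_1(D)h^{(1)}\big),\qquad \mathcal Lh=\cA^{\rm hyp}(h,Qh).
\]
For certain constant matrices $C_i,C_i'$,
\begin{equation}\label{fuchs}
\mathcal L=\mathcal I(D)+\sum_ix\partial_{y^i}(C_i+C_i'D)-x^2\sum_i\partial_{y^i}^2,
\end{equation}
where $\mathcal I(s)=a_0(s-n)^2\oplus a_1(s-n)^2\oplus p_2(s)$. The leading coefficient of $\mathcal I$ is invertible, and all its roots have real part at least $\sigma$.

\emph{Step 2: smoothing.}
Choose $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\varphi(2^jx)=1$. Choose a real Schwartz function $\psi$ on $\R^{n-1}$ with integral $1$ whose Fourier transform is supported in the unit ball. Put $\psi_j(y)=(2^j\Lambda)^{n-1}\psi(2^j\Lambda y)$ and
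\[
f_j=\varphi(2^jx)\,(\psi_j*_yf),\qquad S_\Lambda f=\sum_jf_j .
\]
We have $|f-\psi_j*_yf|\le C(2^j\Lambda)^{-1}\sup_y|\partial_yf|$, and the same holds for the first derivatives of $f$. This gives the first estimate in \eqref{modelest}.

\emph{Step 3: integrating toward the boundary.}
We solve $\mathcal Lh_j=f_j$ with $h_j=0$ for $2^jx\ge2$. By dilation invariance it suffices to consider $j=0$. Let $\mathcal E$ be the Banach space of bounded functions of $y$ with Fourier transform supported in the closed ball of radius $\Lambda$. By Bernstein's inequality, each $\partial_{y^i}$ is a bounded operator on $\mathcal E$. Also $f_0$ is a $C^1$ function of $x$ with values in $\mathcal E$.

In the variable $t=-\log x$, \eqref{fuchs} becomes an ordinary differential equation for $Y=(h_0,Dh_0)$:
\[
Y'=-\mathsf MY+\mathsf R(t)Y+F(t),\qquad Y(-\log2)=0 .
\]
Here $\mathsf M$ is a constant matrix whose eigenvalues are the roots of $\mathcal I$, the operator norm of $\mathsf R(t)$ is at most $C_\Lambda e^{-t}$, and $F$ is supported in $|t|\le\log2$. For $\sigma'<\sigma$ we have $\|e^{-t\mathsf M}\|\le Ce^{-\sigma't}$ when $t\ge0$. Since $\|\mathsf R\|$ is integrable, Gronwall's inequality gives $\|Y\|_{\mathcal E}\le Cx^{\sigma'}|f|_{2;\mu}$. Derivatives up to order three are bounded in the same way, by the equation and Bernstein's inequality. After rescaling,
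\[
\big|x^{|I|}\partial_y^ID^ah_j\big|\le C\,x^\mu(2^jx)^{\sigma'-\mu}|f|_{2;\mu},\qquad a+|I|\le3 .
\]
Take $\mu<\sigma'<\sigma$ and sum over the $j$ with $2^jx<2$. Then $h=\sum_jh_j$ and $E_\Lambda f=(h,Qh)$ satisfy \eqref{modelest}. The support property follows from uniqueness for the ordinary differential equation.

\emph{Step 4: functions.}
We apply Step 3 to $\Delta^{\rm hyp}=D(n-1-D)-x^2\sum\partial_{y^i}^2$, with $|f|_{2;0}\le1$. The roots $0$ and $n-1$ are simple, so $e^{-t\mathsf M}$ is bounded. Hence the solution $u_0$ is bounded in $\mathcal E$. The equation now gives $(D-n+1)Du_0=O(x^2)$, and integration from $x=2$ gives $Du_0=O(x)$, because $n\ge3$. Consequently
\[
u_j=O(1),\qquad x^{|I|}\partial_y^ID^au_j=O(2^jx)\quad\text{for }1\le a+|I|\le3 .
\]
Only the $j$ with $x/2<2^{-j}<2b$ contribute to $u=\sum_ju_j$. This proves \eqref{modelscalar}.
\end{proof}

\subsection{A parametrix}

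\begin{lem}\label{param}
Fix two weights less than $\sigma$. There are linear operators $E$ and $S$, a constant $A$, and a cutoff function $\chi$ equal to $1$ near $\partial M$, such that
\begin{equation}\label{pareq}
\cA E=\mathrm{Id}-S-F,\qquad F=(1-\chi)A(\Delta_L+A)^{-1}.
\end{equation}
For both weights $\mu$, the operator $E:C^{0,\alpha}_\mu\to C^{2,\alpha}_\mu\times C^{1,\alpha}_\mu$ is bounded, and $S$ has norm at most $\frac12$ on $C^{0,\alpha}_\mu$.

Moreover, $\Delta:\cB\to C^{0,\alpha}$ has a bounded right inverse.
\end{lem}

\begin{proof}
Given $\eta>0$, cover $\partial M$ by finitely many small normal coordinate balls $\Omega_i$ in which $\gamma_0$ is within $\eta$ of the Euclidean metric. The multiplicity of the cover can be bounded independently of $\eta$. Let $\{\theta_i\}$ be a subordinate partition of unity, and let $\tilde\theta_i\in C_c^\infty(\Omega_i,[0,1])$ equal $1$ on the support of $\theta_i$. Let $\chi$ be a fixed function of $x/b$ which equals $1$ for $x\le b/2$ and $0$ for $x\ge b$.

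Over $\Omega_i$ we trivialize tensors by the frame obtained by orthonormalizing $x\partial_x,x\partial_{y^1},\dots,x\partial_{y^{n-1}}$. By \eqref{collar}, $\cA-\cA^{\rm hyp}$ is then an operator in $D$ and $x\partial_y$ whose coefficients, together with their first derivatives along these fields, are bounded by $C\eta+C_\eta x$. The coefficients of $[\cA,\tilde\theta_i]$ are bounded in the same sense by $C_\eta x$. Put
\[
E_1f=\sum_i\tilde\theta_i\,E_\Lambda(\theta_i\chi f).
\]
Then
\begin{align*}
\cA E_1f-\chi f={}&\sum_i\tilde\theta_i(S_\Lambda-\mathrm{Id})(\theta_i\chi f)\\
&+\sum_i\big(\tilde\theta_i(\cA-\cA^{\rm hyp})+[\cA,\tilde\theta_i]\big)E_\Lambda(\theta_i\chi f).
\end{align*}
All terms are supported in $\{x\le b\}$. By Lemma \ref{model},
\begin{equation}\label{small}
\|\cA E_1f-\chi f\|_{C^{0,\alpha}_\mu}\le\big(C\Lambda^{-1}+C_\Lambda\eta+C_{\Lambda,\eta}\,b\big)\|f\|_{C^{2,\alpha}_\mu}.
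\end{equation}
Fix $A$ as in (I3), and define
\[
Ef=\big((\Delta_L+A)^{-1}f,\,0\big)+E_1\big(A(\Delta_L+A)^{-1}f\big).
\]
Then \eqref{pareq} holds with $S=(\chi-\cA E_1)A(\Delta_L+A)^{-1}$. We obtain $\|S\|\le\frac12$ from \eqref{small} by taking first $\Lambda$ large, then $\eta$ small, and then $b$ small.

The same construction applies to $\Delta$ at weight $0$, using \eqref{modelscalar}. Indeed, $\Delta-\Delta^{\rm hyp}$ has no term of order zero. The undifferentiated model solution therefore enters $dE_1f$ and $\Delta E_1f$ only against derivatives of $\tilde\theta_i$, and these products are $O\big(x(1+\log(b/x))\big)=O(b)$. So we get a bounded $E:C^{0,\alpha}\to\cB$ with $\Delta E=\mathrm{Id}-S-F$. The operator $F$ maps $C^{0,\alpha}$ boundedly into $C^{0,\alpha}_{1/2}$, where $\Delta$ is invertible by (I2). Thus $(E+\Delta^{-1}F)(\mathrm{Id}-S)^{-1}$ is a right inverse.
\end{proof}

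\subsection{Vanishing of the cokernel}
The next lemma is a case of Mazzeo's unique continuation at infinity \cite{Ma2}. We include a proof, since we need it for tensors and for the metrics \eqref{collar}.

\begin{lem}\label{UC}
If $\Delta_Lk=0$ and $|k|=O(x^N)$ for every $N$, then $k=0$.
\end{lem}

\begin{proof}
Let $r=-\log x$. For $r\ge r_0$ large we have $|dr|=1$ and $\Hess r\ge\frac12(g_0-dr^2)$, and $H=\tr\Hess r$ is bounded together with $dH$. The operator $Z=\nabla_{\partial_r}+H/2$ is skew-adjoint. Let $v$ have compact support in $\{r>r_0\}$, and for $t\ge1$ put
\[
\Sigma v=t^2v-\nabla^*\nabla v,\qquad P_tv=-e^{tr}\nabla^*\nabla(e^{-tr}v)=\Sigma v-2tZv .
\]
In $L^2$ we have
\[
\|P_tv\|^2=\|\Sigma v\|^2+4t^2\|Zv\|^2+4t\langle\nabla v,\nabla Zv\rangle .
\]
We commute derivatives and integrate by parts. Since the curvature is bounded,
\begin{align*}
\langle\nabla v,\nabla Zv\rangle&\ge\int(\Hess r)^{ab}\langle\nabla_av,\nabla_bv\rangle-C\|v\|\,\|\nabla v\|\\
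&\ge\tfrac14\|\nabla v\|^2-\|Zv\|^2-C\|v\|^2 .
\end{align*}
Hence $\|P_tv\|^2\ge\|\Sigma v\|^2+t\|\nabla v\|^2-Ct\|v\|^2$. On the other hand,
\[
t^3\|v\|^2=t\langle\Sigma v,v\rangle+t\|\nabla v\|^2\le\|\Sigma v\|^2+\tfrac14t^2\|v\|^2+t\|\nabla v\|^2 .
\]
It follows that $t^3\|v\|^2\le2\|P_tv\|^2$ for large $t$.

By interior estimates, the derivatives of $k$ also decay faster than every power of $x$. So we may take $v=e^{tr}\vartheta k$, where $\vartheta$ is supported in $\{r>r_0\}$ and equals $1$ for $r\ge r_0+1$. As $|\nabla^*\nabla k|\le C|k|$, we obtain
\[
(t^3-C)\|e^{tr}\vartheta k\|^2\le Ce^{2t(r_0+1)} .
\]
Letting $t\to\infty$ shows that $k=0$ for $r>r_0+1$. Einstein metrics are real analytic \cite{DKa}, so $k$ is analytic and vanishes identically.
\end{proof}

\begin{prop}\label{onto}
For $0\le\nu<\sigma$, the operator $\cA:C^{2,\alpha}_\nu\times C^{1,\alpha}_\nu\to C^{0,\alpha}_\nu$ has a bounded right inverse on trace-free tensors.
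\end{prop}

\begin{proof}
The operator $F$ in \eqref{pareq} is compact on $C^{0,\alpha}_\nu$, so $\cA E$ is Fredholm. Hence the range of $\cA$ is closed and has finite codimension. If $\cA$ is onto, we get a bounded right inverse by composing $E$ with a generalized inverse of $\cA E$ and adding an operator of finite rank.

Let $\ell$ be a bounded functional on $C^{0,\alpha}_\nu$ which annihilates the range. Given $N>0$, apply Lemma \ref{param} with the weights $\nu$ and $-N$. Then $\ell=\ell\circ F(\mathrm{Id}-S)^{-1}$, and $F$ is bounded from $C^{0,\alpha}_{-N}$ to $C^{0,\alpha}_\nu$. Therefore
\begin{equation}\label{ell}
|\ell(f)|\le C_N\|f\|_{C^{0,\alpha}_{-N}}\qquad\text{for all }f\in C^{0,\alpha}_\nu .
\end{equation}
The restriction of $\ell$ to $C_c^\infty$ is a trace-free distribution $k$ with $\Delta_Lk=0$. On the unit ball about $z$, its norm as a functional on test tensors in $C^{0,\alpha}$ is $O(x(z)^N)$, by \eqref{ell}. Interior estimates give $|k|=O(x^N)$ for every $N$. So $k=0$ by Lemma \ref{UC}.

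Finally, let $f\in C^{0,\alpha}_\nu$ and $f'=A(\Delta_L+A)^{-1}f$. Then $f-f'$ is in the range of $\cA$. Since $f'\in C^{2,\alpha}_\nu$, it is a limit of test tensors in $C^{0,\alpha}_{-N}$. By \eqref{ell}, $\ell(f)=\ell(f')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
Let $(f,\omega)\in\cY_\nu$. By Proposition \ref{onto} there are a trace-free $h$ and a one-form $\xi_1$ such that $\frac12\Delta_Lh+\delta_0^*\xi_1$ is the trace-free part of $f$. Solve
\[
\Delta u=\tfrac1n(\tr f+\delta\xi_1)
\]
by (I2) if $\nu>0$, and by Lemma \ref{param} if $\nu=0$. Then $k=h+2ug_0$ satisfies $\frac12\Delta_Lk+\delta^*\xi_1=f$, and $Bk=Bh+(n-2)\,du\in C^{1,\alpha}_\nu$. By (I1) there is $\zeta\in C^{3,\alpha}_\nu$ as required in Lemma \ref{gauge}. Each step is bounded and linear.
\end{proof}

\subsection{The kernel}
Let $0<\nu<\sigma$, and let $R$ be a right inverse of $L$. The linearized Bianchi identity reads $B\Ric'h=-\lambda Bh$. So $\Ric'h=0$ implies $L(h,0)=0$. Conversely, $L(h,\xi)=0$ implies $B\delta^*\xi=0$, and then $\xi=0$ by elliptic regularity and (I1). Thus $\ker L=\mathcal N_\nu\times\{0\}$, and
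\begin{equation}\label{proj}
(Ph,0)=(\mathrm{Id}-RL)(h,0)
\end{equation}
defines a bounded projection onto $\mathcal N_\nu$.

\begin{lem}\label{infinite}
The space $\mathcal N_\nu$ is infinite dimensional.
\end{lem}

\begin{proof}
On the half-space, let $k_0=x^{s_+}a$ with $a\in V_2$ real, constant and nonzero. This tensor is trace-free and divergence-free, and $\Delta_Lk_0=0$. Let $\mathrm{SO}(n)$ act by rotations about the point $z_0=(1,0)$, and let $d$ be the distance from $z_0$. Put
\[
k=\operatorname{Re}\int_{\mathrm{SO}(n)}\phi(\kappa)\,\kappa^*k_0\,d\kappa ,
\]
where $\phi\ge0$ is a bump function so concentrated near the identity that $k(z_0)\ne0$. Then $L(k,0)=0$ on hyperbolic space. Since $\operatorname{Re}s_+=n-1-\sigma\ge\frac{n-1}2$,
\begin{equation}\label{kdecay}
|k|\le C\int_0^\pi\frac{\sin^{n-2}\theta\,d\theta}{(\cosh d-\sinh d\cos\theta)^{n-1-\sigma}}\le C(1+d)e^{-\sigma d}.
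\end{equation}
The derivatives of $k$ satisfy the same bound.

Cut $k$ off between $d=j$ and $d=j+1$, dilate it so that its center is $(x_j,0)$, and multiply it by $x_j^\nu$. Transplant the result to $M$, using normal coordinates of $\gamma_0$ at a boundary point and the frame of Lemma \ref{param}. Call it $h_j$. We have $x^{-\nu}x_j^\nu\le e^{\nu d}$, where $d$ is now measured from $(x_j,0)$.

If $x_j\to0$ fast enough, \eqref{kdecay} and \eqref{collar} show that the $h_j$ are bounded in $C^{2,\alpha}_\nu$ and that $L(h_j,0)\to0$ in $\cY_\nu$. Their supports are disjoint, and $x^{-\nu}|h_j|=|k(z_0)|$ at the center. By \eqref{proj}, $Ph_j-h_j\to0$. So $(Ph_j)$ is a bounded sequence in $\mathcal N_\nu$ with no convergent subsequence.
\end{proof}

\section{The nonlinear problem}

We treat the weighted and the unweighted cases together. For $w=(h,u,\xi)$ put $g=e^{2u}(g_0+h)$, with the convention that $u=0$ except when the space is $\cX_0$. Define
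\begin{equation}\label{Phi}
\Phi(w,\tau)=\big(\Ric(g)-T+\delta^*\xi,\ e^{2u}B_gT\big),\qquad T=T_0+\tau .
\end{equation}
Both components are unchanged when a constant is added to $u$. The first is a smooth function of $h,\nabla h,\nabla^2h,du,\nabla du,\nabla\xi$ and $\tau$. The second is a smooth function of $h,\nabla h,du,\tau$ and $\nabla\tau$. By \eqref{ids},
\[
\Phi(w,\tau)=Lw+N(w,\tau),\qquad N(0,\tau)=(-\tau,B\tau),
\]
and for small arguments
\begin{equation}\label{quad}
\|N(w,\tau)-N(w',\tau)\|_{\cY}\le C\big(\|w\|_{\cX}+\|w'\|_{\cX}+\|\tau\|\big)\|w-w'\|_{\cX}.
\end{equation}
Indeed, this inequality holds for the H\"older norms on each unit ball, with a uniform constant. It therefore holds for $\cX=\cX_\nu$, $\cY=\cY_\nu$ and $\tau\in C^{2,\alpha}_\nu$ whenever $\nu\ge0$.

\begin{lem}\label{bianchi}
If $\Phi(w,\tau)=0$, $\xi\in C^{1,\alpha}$, and $\|h\|_{C^{2,\alpha}}+\|du\|_{C^{1,\alpha}}$ is small, then $\xi=0$ and $\Ric(g)=T$.
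\end{lem}

\begin{proof}
By approximation, the identity $B_g\Ric(g)=0$ holds in the sense of distributions for $C^{2,\alpha}$ metrics. Applying $e^{2u}B_g$ to the first component of \eqref{Phi}, and using the second, we get
\[
e^{2u}B_g\delta^*\xi=0 .
\]
The coefficients of this operator are $C^{1,\alpha}$-close to those of $\frac12(\nabla^*\nabla+\lambda)$. Interior regularity for strongly elliptic systems gives $\xi\in C^{2,\alpha}$. Since $\nabla^*\nabla+\lambda:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism, so is every small perturbation of it. Hence $\xi=0$.
\end{proof}

\begin{lem}\label{fixed}
Suppose that \eqref{quad} holds and that $R:\cY\to\cX$ is bounded with $LR=\mathrm{Id}$. There is $r>0$ with the following property. If $\|w_0\|_{\cX}$, $\|\tau\|$ and $2\|\Phi(w_0,\tau)\|_{\cY}$ are at most $r$, then there is a unique $\upsilon\in\cY$ with $\|\upsilon\|\le r$ and $\Phi(w_0+R\upsilon,\tau)=0$. It satisfies $\|\upsilon\|\le2\|\Phi(w_0,\tau)\|$.
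\end{lem}

\begin{proof}
The equation is
\[
\upsilon=-\Phi(w_0,\tau)-\big(N(w_0+R\upsilon,\tau)-N(w_0,\tau)\big).
\]
For small $r$, the right side has Lipschitz constant at most $\frac12$ on the ball of radius $r$, by \eqref{quad}. It maps this ball into itself, so the contraction principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part i) was proved in Section 2. For ii), take $w_0=(v,0)$. Then $\|\Phi(w_0,\tau)\|\le C(\|\tau\|+\|v\|^2)$. Lemmas \ref{fixed} and \ref{bianchi} give a solution $(h,0)=w_0+R\upsilon$ with the stated estimate, and $Ph=v$ by \eqref{proj}.

Conversely, let $h$ be a small solution with $Ph=v$. The Bianchi identity gives $\Phi((h,0),\tau)=0$, and \eqref{proj} gives $(h,0)=w_0+R\upsilon$ with $\upsilon=L(h,0)$ small. So uniqueness follows from Lemma \ref{fixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part i) follows from Theorem \ref{thmL} with $\nu=0$, Lemma \ref{fixed} with $w_0=0$, and Lemma \ref{bianchi}.

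For ii), note that $\Delta(-\log x)+n-1\in C^{0,\alpha}_{1}$ by \eqref{collar}. By (I2) there is $u_1\in\cB$ with
\[
\Delta u_1=-(n-1),\qquad u_1=-\log x+O(1).
\]
Lemma \ref{gauge}, applied to $k=2u_1g_0$ and $\xi_1=0$, gives $w_1\in\cX_0$ with middle component $u_1$ and $Lw_1=(T_0,0)$. For small $t\ge0$ let $\tau_t=tT_0+(1+t)\tau$, so that $T_0+\tau_t=(1+t)(T_0+\tau)$. Since $BT_0=0$, \eqref{quad} gives
\[
\|\Phi(tw_1,\tau_t)\|\le C(\|\tau\|+t^2).
\]
We obtain a metric $g=e^{2u}(g_0+h)$ with $\Ric(g)=(1+t)(T_0+\tau)$ and $\|w-tw_1\|\le C(\|\tau\|+t^2)$. The distance from $o$ is at most $C(1+|\log x|)$, so
\[
u\ge t|\log x|-Ct-C_1(\|\tau\|+t^2)(1+|\log x|).
\]
Take $t=2C_1\|\tau\|$. For small $\epsilon$ we have $C_1(\|\tau\|+t^2)\le t$. Then $u$ is bounded below, and $g$ is complete.
\end{proof}

\begin{Remark}\label{necessary}
One cannot take $u=0$ in Theorem \ref{thmB} i). Suppose that $\Ric(g_0+h)=(1+t)T_0$ with $\|h\|_{C^{2,\alpha}}\le C|t|$. The second component of \eqref{Phi} gives $\|Bh\|_{C^{1,\alpha}}=O(t^2)$. The trace of the first then gives $\Delta\tr h=-2n\lambda t+O(t^2)$. For small $t\ne0$ this contradicts the Omori--Yau maximum principle, because $\tr h$ is bounded.
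\end{Remark}

\section{Symmetric spaces of noncompact type}

Write $X=G/K$, where $G$ is the identity component of the isometry group. Then $G$ is semisimple, with trivial center and no compact factors. Let $\mathfrak g=\mathfrak k\oplus\fp$ be the Cartan decomposition, and put $V=S^2\fp_\C$. Complex symmetric two-tensors are $K$-equivariant maps $G\to V$. On these, $\Delta_L$ is the negative of the Casimir operator of $G$, and the same is true of $\Delta_H$ on forms; see \cite{SW}.

We use Harish-Chandra's Plancherel theorem \cite{HC} in the following form (see \cite{Ol} for the formulation on bundles). Only finitely many series of representations $\pi_{j,\eta}$, $\eta\in\mathfrak a_j^*$, contribute to $L^2(X,V)$. Each is unitarily induced from a parabolic subgroup $M_jA_jN_j$ and a discrete series representation of $M_j$. The Casimir operator acts on $\pi_{j,\eta}$ by $-(|\eta|^2+b_j)$ for a constant $b_j$. The operator $e^{-\Delta_L}$ is convolution with
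\begin{equation}\label{planch}
\sum_j\int_{\mathfrak a_j^*}e^{-(|\eta|^2+b_j)}\,\Psi_j(\eta,z)\,m_j(\eta)\,d\eta,\qquad z\in G .
\end{equation}
The density $m_j$ is smooth and has polynomial growth. The entries of $\Psi_j$ are finite sums of matrix coefficients of $\pi_{j,\eta}$ between $K$-finite vectors which, in the compact picture, do not depend on $\eta$. In particular $\Delta_L\Psi_j=(|\eta|^2+b_j)\Psi_j$.

The terms with $\mathfrak a_j=0$ are the discrete series of $G$ which share a $K$-type with $V$. When $\mathfrak a_j\ne0$, the zero set of $|\eta|^2+b_j$ has measure zero. Thus
\begin{equation}\label{criterion}
\ker_{L^2}\Delta_L\ne0\iff\text{there is a $j$ with $\mathfrak a_j=0$ and $b_j=0$.}
\end{equation}

Let $\Xi$ be Harish-Chandra's spherical function, and let $|z|$ be the distance from $eK$ to $zK$. We need the standard estimate
\begin{equation}\label{Xi}
|\partial_\eta^I\Psi_j(\eta,z)|\le C_I(1+|z|)^{|I|}\,\Xi(z),\qquad\text{uniformly in }\eta .
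\end{equation}
To see it, write the matrix coefficient as an integral over $K$. The parameter $\eta$ occurs only in a factor $e^{i\eta(H)}$ with $|H|\le C|z|$. The discrete series coefficient in the integrand is bounded by a multiple of the function $\Xi$ of $M_j$, and the integral of the resulting majorant is a multiple of $\Xi(z)$; see \cite[Chapter VII]{Kn}. We also recall that $(1+|z|)^N\Xi\in L^q(G)$ for every $N$ and every $q>2$.

\begin{prop}\label{fund}
Suppose that $\ker_{L^2}\Delta_L=0$. Let $1<p<2<q<p'$, where $p'$ is the conjugate exponent. Then $\Delta_L$ has a bounded right inverse $W^{0,\alpha}_p\to W^{2,\alpha}_q$.
\end{prop}

\begin{proof}
By \eqref{criterion}, none of the polynomials $|\eta|^2+b_j$ vanishes identically. By the division theorem \cite{Ho}, there are distributions $\Theta_j$ on $\mathfrak a_j^*$ with $(|\eta|^2+b_j)\Theta_j=1$. The zero set of the polynomial is compact. Hence $\Theta_j$ is the sum of a compactly supported distribution, of order at most $N$ say, and a bounded smooth function. Define
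\[
\mathcal K(z)=\sum_j\big\langle\Theta_j,\ e^{-(|\eta|^2+b_j)}\,\Psi_j(\eta,z)\,m_j(\eta)\big\rangle .
\]
Derivatives of $\Psi_j$ in $z$ grow polynomially in $\eta$, so we may differentiate under the pairing. Thus $\Delta_L\mathcal K$ is the heat kernel \eqref{planch}. By \eqref{Xi}, $|\mathcal K|\le C(1+|z|)^N\Xi$, and so $\mathcal K\in L^q(G)$.

The Kunze--Stein phenomenon \cite{Co} states that $L^s(G)*L^2(G)\subset L^2(G)$ for $1\le s<2$. Bilinear interpolation with $L^1*L^\infty\subset L^\infty$ gives $L^p*L^q\subset L^q$ for $2<q<p'$. So convolution with $\mathcal K$ maps $L^p$ to $L^q$. Put
\[
R_0f=\int_0^1e^{-t\Delta_L}f\,dt+f*\mathcal K .
\]
By Kato's inequality, $|e^{-t\Delta_L}f|\le e^{Ct}e^{-t\Delta}|f|$. Hence $R_0:L^p\cap L^q\to L^q$ is bounded. For $f\in C_c^\infty$,
\[
\Delta_LR_0f=(f-e^{-\Delta_L}f)+e^{-\Delta_L}f=f,
\]
and by density this holds in the sense of distributions on $L^p\cap L^q$.

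The spaces $W^{k,\alpha}_s$ do not depend on the radius of the balls used to define them. Consequently $W^{k,\alpha}_p\subset W^{k,\alpha}_q\subset C^{k,\alpha}$, with continuous inclusions. The Schauder estimate bounds $\|R_0f\|_{C^{2,\alpha}(U_z)}$ by the $C^{0,\alpha}$ norm of $f$ and the $L^q$ norm of $R_0f$ on the ball of radius $2$. Integrating its $q$-th power over $z$ completes the proof.
\end{proof}

\begin{prop}\label{solve}
If $\ker_{L^2}\Delta_L=0$, then the conclusion of Theorem \ref{thmC} i) holds.
\end{prop}

\begin{proof}
By the inclusions above, we may decrease $q$ so that $2<q<\min(2p,p')$. Put
\[
\cX=W^{2,\alpha}_q\times W^{1,\alpha}_q,\qquad \cY=W^{0,\alpha}_p\times W^{1,\alpha}_p .
\]
On one-forms we have $|(\nabla^*\nabla+\lambda)^{-1}\omega|\le(\Delta+\lambda)^{-1}|\omega|$. Together with Schauder estimates, this shows that $\nabla^*\nabla+\lambda$ is an isomorphism $W^{3,\alpha}_q\to W^{1,\alpha}_q$ and $C^{2,\alpha}\to C^{0,\alpha}$. In particular Lemma \ref{bianchi} remains valid. Lemma \ref{gauge}, with $k=2R_0f$ and $\xi_1=0$, gives a bounded $R:\cY\to\cX$ with $LR=\mathrm{Id}$.

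The loss from $p$ to $q$ is recovered by the nonlinearity. We take the $L^p$ norm in $z$ of the local form of \eqref{quad} and apply H\"older's inequality. The right side then contains $L^{2p}$ norms of local norms. These are controlled by the norms of $\cX$ and by $\|\tau\|_{2,\alpha;p}$, because $q\le2p$. So \eqref{quad} holds, and Lemma \ref{fixed} with $w_0=0$ gives the solution. It is complete because $h$ is uniformly small.
\end{proof}

\section{The exceptional spaces}

It remains to decide when $\Delta_L$ has an $L^2$ kernel. As in Borel's computation of the $L^2$ harmonic forms \cite{Bo}, this is a question about discrete series.

The group $G$ has discrete series if and only if $\operatorname{rank}G=\operatorname{rank}K$. In that case take roots with respect to a compact Cartan subalgebra. The weights of $\fp_\C$ are the noncompact roots. For a positive system, let $\rho_c$ and $\rho_n$ be the half sums of the compact and the noncompact positive roots, and put $\rho=\rho_c+\rho_n$. Norms are those of the Killing form.

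Consider a discrete series representation with Harish-Chandra parameter $\Lambda$, and choose the positive system which makes $\Lambda$ dominant. The Casimir eigenvalue is $|\Lambda|^2-|\rho|^2$ \cite[Theorems 9.20 and 12.21]{Kn}. Since $G$ has trivial center, $\Lambda$ is integral. It is also regular, so $\Lambda-\rho$ is dominant. The eigenvalue therefore vanishes exactly when $\Lambda=\rho$. Every positive system gives such a representation $\pi_\rho$. We use the following facts about its $K$-types.
\begin{enumerate}[label=(D\arabic*)]
\item The $K$-type with highest weight $2\rho_n$ occurs. Every $K$-type has highest weight $2\rho_n+\gamma$, where $\gamma$ is a sum of positive noncompact roots \cite[Theorem 2.5]{VZ}.
\item The multiplicity of the $K$-type with highest weight $\mu$ is
\[
\sum_{w\in W_K}\det(w)\,\mathcal Q\big(w(\mu+\rho_c)-\rho_c-2\rho_n\big),
\]
where $\mathcal Q$ counts the expressions of a weight as a sum of positive noncompact roots. This is Blattner's formula \cite{HS}.
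\end{enumerate}

\begin{prop}\label{class}
If $n=\dim X\ge3$, then $\ker_{L^2}\Delta_L\ne0$ if and only if $X$ is one of the spaces \eqref{six}.
\end{prop}

\begin{proof}
Suppose that the kernel is nonzero. By \eqref{criterion} and (D1), the ranks are equal, and for some positive system $V$ has a component of highest weight
\begin{equation}\label{weights}
\mu=2\rho_n+\gamma=\beta_1+\beta_2,
\end{equation}
where $\beta_1,\beta_2$ are noncompact roots.

The weight $\mu$ has a nonzero component in each simple factor. If $X$ is reducible, there are therefore exactly two factors, and in each of them $2\rho_n+\gamma$ is a single noncompact root. Comparing heights, each factor has only one positive noncompact root. So $X=\R H^2\times\R H^2$.

Now let $X$ be irreducible. The Casimir operator of $\mathfrak k$, formed with the Killing form of $\mathfrak g$, acts on $\fp$ by $\frac12$. Hence every weight $\beta$ of $\fp_\C$ satisfies $|\beta+\rho_c|^2\le\frac12+|\rho_c|^2$. The trace of this operator on $\mathfrak g$ is $\dim\mathfrak k$, so its trace on $\mathfrak k$ is $\dim\mathfrak k-n/2$. The Freudenthal--de Vries formula gives
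\[
24|\rho|^2=\dim\mathfrak g,\qquad 24|\rho_c|^2=\dim\mathfrak k-\tfrac n2 ,
\]
that is, $|\rho|^2-|\rho_c|^2=n/16$. By \eqref{weights} and convexity,
\[
|\rho|^2\le\big|\rho+\tfrac12\gamma\big|^2=\big|\tfrac12(\beta_1+\rho_c)+\tfrac12(\beta_2+\rho_c)\big|^2\le\tfrac12+|\rho_c|^2 .
\]
Thus $n\le8$. By Cartan's classification, the irreducible spaces of equal rank with $3\le n\le8$ are $\R H^{2m}$ and $\C H^m$ for $2\le m\le4$, and the last four spaces in \eqref{six}.

For $\R H^{2m}$ and $\C H^m$, the $m$ positive noncompact roots are linearly independent. All of them occur in $\mu$, so \eqref{weights} forces $m=2$. For $\R H^4$ we would have $\mu=\pm e_1\pm e_2$. But the components of $S^2\C^4$ have extreme weights $0$ and $\pm2e_i$. This excludes $\R H^4$, and proves that $X$ is exceptional.

For the converse, we exhibit in each case a $K$-type shared by $V$ and some $\pi_\rho$.
\begin{enumerate}[label=\roman*)]
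\item For $\R H^2\times\R H^2$ the group $K$ is a torus, and $2\rho_n$ is the sum of two noncompact roots. So it is a $K$-type of $V$.
\item For $\C H^2$, take both simple roots noncompact. Then $2\rho_n$ is the positive compact root, which is the highest weight of a component of $\fp^+\otimes\fp^-\subset V$.
\item For $\mathrm{SU}(2,2)$ and $\mathrm G_{2(2)}$, take all simple roots noncompact. The positive noncompact roots are then those of odd height, and their sum is twice the highest root, which is noncompact. For $\mathbb HH^2$, take the standard positive system of type $C_3$, with positive noncompact roots $e_1\pm e_2$ and $e_2\pm e_3$. Their sum is $2(e_1+e_2)$. In all three cases $\rho_n$ is the highest weight of a component of $\fp_\C$. So $2\rho_n$ is the highest weight of a component of $V$.
\item For $\mathrm{Sp}(4,\R)$, take the positive compact root $(1,-1)$ and the positive noncompact roots $(2,0),(1,1),(0,-2)$. Then $2\rho_n=(3,-1)$. The weight $\mu=(4,0)$ is the highest weight of a component of $V$. By (D2), its multiplicity in $\pi_\rho$ is $\mathcal Q(1,1)-\mathcal Q(-4,6)=1$.
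\end{enumerate}
By (D1) and \eqref{criterion}, the kernel is nonzero in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part i) follows from Propositions \ref{solve} and \ref{class}.

Let $X$ be exceptional. By the preceding proof, there is a real tensor $k\ne0$ with $\Delta_Lk=0$ whose components are linear combinations of $K$-finite matrix coefficients of discrete series representations. Such coefficients are bounded and lie in $L^{s}(G)$ for some $1<s<2$ \cite{TV}. By interior estimates, the same holds for the derivatives of $k$.

The function $\tr k$ and the one-form $\delta k$ are harmonic and square integrable. On $X$, nonzero $L^2$ harmonic forms occur only in degree $n/2$ \cite{Bo}. Hence $\tr k=0$ and $\delta k=0$. Let $q=s'>2$. For $h\in W^{2,\alpha}_q$ we may integrate by parts, and \eqref{ids} gives
\[
\int_X\langle\Ric'h,k\rangle=\tfrac12\int_X\langle h,\Delta_Lk\rangle-\int_X\langle Bh,\delta k\rangle=0 .
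\]
Choose $f\in C_c^\infty$ with $\int\langle f,k\rangle=1$. Suppose that $\Ric(g_0+h)=T_0+tf$ and that $\|h\|_{2,\alpha;q}$ is small. Then
\begin{align*}
|t|&=\Big|\int_X\big\langle\Ric(g_0+h)-T_0-\Ric'h,\ k\big\rangle\Big|\\
&\le C\|h\|_{C^2}\,\|h\|_{2,\alpha;q}\,\|k\|_{L^s}\le C\|h\|_{2,\alpha;q}^2 .
\end{align*}
If $\|h\|_{2,\alpha;q}$ is not small, the inequality in ii) holds after decreasing $c$. This proves ii).
\end{proof}

\begin{Remark}
The same argument applies to the tensor $k$ in \eqref{kdecay} and to $h\in C^{2,\alpha}_\nu$ on the hyperbolic ball, whenever $\nu+\sigma>n-1$. So for $3\le n\le9$, solvability with the linear estimate of Theorem \ref{thmA} fails for every $\nu>\frac{n-1}2$. In these dimensions the threshold $\sigma$ cannot be increased.
\end{Remark}

\end{document}
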